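\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{framed}
\usepackage[round]{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbf{E}}
\newcommand{\ONE}{\mathbf{1}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calT}{\mathcal{T}}
\DeclareMathOperator{\cost}{cost}

\title{A Short Proof that Random Cuts are Optimal\\ for Explainable $k$-Medians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, elementary analysis of the \textsc{RandomCoordinateCut} algorithm for explainable $k$-medians in $\ell_1$. Makarychev and Shan (2023) bounded its competitive ratio by $2\ln k+2$. Gupta, Pittu, Svensson, and Yuan (2023) found the exact ratio, $1+H_{k-1}$, by a more technical argument. Our proof gives the exact ratio, and hence both results, with no case analysis. It bounds the extra cost of a data point by the distance to its nearest center times the expected maximum of $k-1$ exponential random variables of mean one.
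\end{abstract}

\section{Introduction}

This paper gives a simple proof that the \textsc{RandomCoordinateCut} algorithm is $(1+H_{k-1})$-competitive for explainable $k$-medians. Here $H_m=1+\frac12+\dots+\frac1m$ and $H_0=0$.

In the model of \citet*{DFMR}, a clustering of a finite set $X\subset\bbR^d$ is explainable if it is described by a \emph{threshold tree}. This is a binary decision tree with $k$ leaves, in which every inner node holds a cut $(j,\theta)$ and tests whether $x_j\le\theta$. The leaves of a tree $\calT$ divide $\bbR^d$ into cells and $X$ into clusters $P_1,\dots,P_k$, and
\[
\cost(X,\calT)=\sum_{i=1}^k\ \min_{c\in\bbR^d}\sum_{x\in P_i}\|x-c\|_1 .
\]
An algorithm is \emph{$\alpha$-competitive} if, given any reference centers $c^1,\dots,c^k$, it returns a tree of expected cost at most $\alpha\sum_{x\in X}\min_i\|x-c^i\|_1$.

\citet{DFMR} achieved $\alpha=O(k)$ and proved that $\alpha=\Omega(\log k)$ is necessary. Three groups then proposed versions of the algorithm in Figure~\ref{fig:alg}. \citet{MS21} and \citet*{EMN} obtained the ratio $O(\log k\log\log k)$. \citet*{GJPS} obtained $O(\log^2k)$ and conjectured that the truth is $1+H_{k-1}$. The gap was closed by \citet{MS23}, who proved the bound $2\ln k+2$, and by \citet*{GPSY}, who proved the conjecture.

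\begin{figure}[ht]
\begin{framed}
\noindent\textbf{Input:} distinct centers $c^1,\dots,c^k\in\bbR^d$.\qquad
\textbf{Output:} a threshold tree $\calT$.

\medskip
\noindent Put $M=\max_{i,j}|c^i_j|$, and start from a single leaf with cell $\bbR^d$. Repeat the following until each cell holds exactly one center.
\begin{enumerate}
\item Draw a cut $(j,\theta)$ uniformly from $\{1,\dots,d\}\times(-M,M)$.
\item Split, by this cut, every leaf whose cell has centers on both sides of it.
\end{enumerate}
\end{framed}
\caption{The \textsc{RandomCoordinateCut} algorithm.}\label{fig:alg}
\end{figure}

\textbf{Our Results.}
We reprove the bound $1+H_{k-1}$. Since $1+H_{k-1}\le\ln k+2$, this contains the theorem of \citet{MS23}. The contribution is the proof. After the standard reduction to a game on sets, it consists of one observation about the winner (Lemma~\ref{lem:beats}), one estimate for a maximum of exponential variables (Lemma~\ref{lem:max}), and a union bound (Section~\ref{sec:general}). We assume nothing beyond basic properties of the exponential distribution.

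\textbf{Related Work.}
The closest argument is that of \citet{MS23}. From it we take the set elimination game, the reduction to that game, and the use of exponential clocks. We also take the idea of charging the cost to an element $\omega$ of the smallest set, and the fact that the competition among the sets avoiding $\omega$ is independent of the clock of $\omega$. Their proof compares this clock with a fixed deadline. It therefore needs a separate analysis of the ``surprise sets'' that outlive the deadline. It also needs a partition lemma for subgames, and a second subgame for each $\omega$, which costs a factor of two.

\citet{GPSY} give two proofs. The simpler one uses exponential clocks and a similar decomposition, followed by a quantile estimate and an entropy bound. It yields $(1+o(1))\ln k$. The proof of $1+H_{k-1}$ bounds the derivative of the cost by a ``pseudo-derivative'' and reduces to instances in which all centers are equally far from the data point.

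The new step here is to compare the clock of $\omega$ with a \emph{random} deadline, the moment at which the rival set would lose to the smallest set, and to integrate out that one clock first. What remains is bounded pointwise by a maximum of $k-1$ exponential variables. We also charge the element that eliminates the smallest set, rather than the first element that hits it, so no second subgame arises. Neither of our two lemmas is new in itself. The observation in Lemma~\ref{lem:beats} is used by \citet{EMN}, and the correlation inequality in Lemma~\ref{lem:max} is a special case of that of \citet{Harris}. We prove both directly.

\section{Set Elimination Game}\label{sec:game}

We recall the game of \citet{MS23}. Let $(\Omega,\mu)$ be a measure space with $0<\mu(\Omega)<\infty$. The players are measurable sets $S_1,\dots,S_k\subseteq\Omega$ with $\mu(S_i\triangle S_j)>0$ for $i\ne j$. In each round an element $\omega$ is drawn from the distribution $\mu/\mu(\Omega)$, independently of the past. If $\omega$ lies in all remaining sets, nothing happens. Otherwise, the remaining sets that contain $\omega$ are eliminated.

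At least one set always remains. Two sets cannot both remain after an element of their symmetric difference is drawn. So, almost surely, exactly one set is left after finitely many rounds. We call it the \emph{winner} and denote it by $W$.

\begin{theorem}\label{thm:main}
In every set elimination game with $k$ sets,
\[
\E[\mu(W)]\le(1+H_{k-1})\cdot\min_i\mu(S_i)\le(2\ln k+2)\cdot\min_i\mu(S_i).
\]
\end{theorem}

A drawn element matters only through the list of sets that contain it. We may thus merge elements with the same list into one, adding their measures, and discard the merged elements of measure zero. In proving Theorem~\ref{thm:main}, we therefore assume that $\Omega$ is finite, that $\mu(\omega)>0$ for all $\omega\in\Omega$, and that the sets are distinct.

\textbf{Organization.}
Section~\ref{sec:reduction} derives the clustering guarantee from Theorem~\ref{thm:main}. Sections~\ref{sec:pairs} and~\ref{sec:clocks} describe the winner in terms of pairwise comparisons and exponential clocks. Section~\ref{sec:proof} proves the theorem.

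\subsection{From the Game to Explainable $k$-Medians}\label{sec:reduction}

\begin{theorem}\label{thm:clustering}
For all centers $c^1,\dots,c^k\in\bbR^d$ and every finite $X\subset\bbR^d$, the tree $\calT$ built by \textsc{RandomCoordinateCut} satisfies
\[
\E[\cost(X,\calT)]\le(1+H_{k-1})\sum_{x\in X}\min_i\|x-c^i\|_1 .
\]
In particular, the algorithm is $(2\ln k+2)$-competitive.
\end{theorem}

\begin{proof}
Repeated centers can be dropped, and the case $k=1$ is trivial. So let $k\ge2$ and let the centers be distinct. Write $\calT(x)$ for the reference center in the cell of $x$. Then $\cost(X,\calT)\le\sum_{x\in X}\|x-\calT(x)\|_1$, and it is enough to bound each term.

Fix $x$. Let $\Omega=\{1,\dots,d\}\times(-M,M)$, with Lebesgue measure on each of the $d$ intervals. Let $S_i$ consist of the cuts in $\Omega$ that separate $x$ from $c^i$. Summing over coordinates gives
\[
\mu(S_i\triangle S_j)=\|c^i-c^j\|_1
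\qquad\text{and}\qquad
\|x-c^i\|_1=\delta+\mu(S_i),
\]
where $\delta\ge0$ is the $\ell_1$ distance from $x$ to the cube $[-M,M]^d$.

Play the game with the cuts drawn by the algorithm. By induction on the round, $S_i$ remains in the game exactly as long as $c^i$ is in the cell of $x$. Indeed, a cut that does not separate the centers of this cell lies in all of the remaining sets or in none, and it changes neither the cell nor the game. Any other cut $\omega$ splits the cell, and $x$ stays with precisely those of its centers $c^i$ for which $\omega\notin S_i$. Hence $\|x-\calT(x)\|_1=\delta+\mu(W)$, and Theorem~\ref{thm:main} gives
\[
\E\|x-\calT(x)\|_1\le\delta+(1+H_{k-1})\min_i\mu(S_i)\le(1+H_{k-1})\min_i\|x-c^i\|_1.\qedhere
\]
\end{proof}

\subsection{Pairwise Competitions}\label{sec:pairs}

\begin{definition}
For $i\ne j$, the set $S_i$ \emph{beats} $S_j$ if the first element drawn from $S_i\triangle S_j$ lies in $S_j$.
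\end{definition}

Two sets cannot beat each other.

\begin{lemma}\label{lem:beats}
The winner beats every other set.
\end{lemma}

\begin{proof}
Let $S_j\ne W$, and let $\omega$ be the first element drawn from $W\triangle S_j$. Each earlier element lies in both sets or in neither, so it could not have eliminated $S_j$ without eliminating $W$. Thus both sets are in the game when $\omega$ is drawn, and the one that contains $\omega$ is eliminated. That set must be $S_j$.
\end{proof}

\subsection{Exponential Clocks}\label{sec:clocks}

Once $\omega$ has been drawn, it lies in all of the remaining sets or in none, so drawing it again has no effect. Only the order in which elements first appear matters. In this order, each next element is chosen among the unseen ones with probability proportional to its measure.

Give every $\omega\in\Omega$ an independent exponential random variable $h(\omega)$ of rate $\mu(\omega)$, its \emph{clock}. The smallest of several independent exponential variables is any given one with probability proportional to its rate. By memorylessness, sorting $\Omega$ by increasing clocks thus produces an order with the distribution just described. From now on, we draw the elements in the order of their clocks.

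The \emph{hitting time} of $A\subseteq\Omega$ is $h(A)=\min_{\omega\in A}h(\omega)$, with $h(\varnothing)=\infty$. For nonempty $A$, it is exponential with rate $\mu(A)$. In this notation,
\begin{equation}\label{eq:beats}
S_i\text{ beats }S_j\quad\Longleftrightarrow\quad h(S_j\setminus S_i)<h(S_i\setminus S_j).
\end{equation}

\section{Proof of Main Result}\label{sec:proof}

Theorem~\ref{thm:main} is trivial for $k=1$. Let $k\ge2$, and let $S_1$ be a set of least measure. No other $S_i$ is contained in $S_1$, since a proper subset would have smaller measure. For $i=2,\dots,k$, we can therefore define
\[
A_i=S_i\setminus S_1\neq\varnothing,\qquad Z_i=\mu(A_i)\,h(A_i),\qquad Z=\max_{2\le i\le k}Z_i .
\]
Each \emph{normalized hitting time} $Z_i$ is exponential with mean one. We will show that $\E[Z]\le H_{k-1}$ and that $\E[\mu(W\setminus S_1)]\le\mu(S_1)\,\E[Z]$.

\subsection{Special Case: Disjoint Sets}\label{sec:disjoint}

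This case shows the idea and is not used later. If the sets are pairwise disjoint, the winner is the set that is hit last. Fix all clocks outside $S_1$, and let $S_i$ be the last of $S_2,\dots,S_k$ to be hit. It wins with probability $1-e^{-\mu(S_1)h(S_i)}\le\mu(S_1)h(S_i)$, and it then costs $\mu(S_i)$. The product is at most $\mu(S_1)Z_i\le\mu(S_1)Z$.

The same computation recovers the known tight example \citep[see][]{GPSY}. If $\mu(S_1)=\varepsilon$ and the other sets have measure $1$, then $\E[\mu(W)]/\varepsilon=\E[e^{-\varepsilon Z}+(1-e^{-\varepsilon Z})/\varepsilon]$. As $\varepsilon\to0$, this tends to $1+\E[Z]$, which equals $1+H_{k-1}$ because the $Z_i$ are independent here.

\subsection{Normalized Hitting Times}\label{sec:max}

\begin{lemma}\label{lem:max}
For arbitrary sets, $\E[Z]\le H_{k-1}$.
\end{lemma}

\begin{proof}
Fix $t>0$. Let $G_i$ be the event that $Z_2,\dots,Z_i\le t$, with $G_1$ the sure event. The event $Z_i>t$ says that every clock in $A_i$ exceeds $t/\mu(A_i)$. By independence and memorylessness, conditioning on it amounts to adding $t/\mu(A_i)$ to these clocks and leaving the others alone. This decreases no hitting time, so $\Pr(G_{i-1}\mid Z_i>t)\le\Pr(G_{i-1})$. Hence
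\[
\Pr(G_i)=\Pr(G_{i-1})-e^{-t}\Pr(G_{i-1}\mid Z_i>t)\ge(1-e^{-t})\Pr(G_{i-1}),
\]
and so $\Pr(Z\le t)\ge(1-e^{-t})^{k-1}$. Substituting $u=1-e^{-t}$, we obtain
\[
\E[Z]\le\int_0^\infty\Big(1-(1-e^{-t})^{k-1}\Big)\,dt=\int_0^1\frac{1-u^{k-1}}{1-u}\,du=H_{k-1}.\qedhere
\]
\end{proof}

A reader who wants only the bound $2\ln k+2$ can replace this lemma by one line. The union bound gives $\E[Z]\le\int_0^\infty\min(1,ke^{-t})\,dt=\ln k+1$, which already leads to the ratio $\ln k+2$.

\subsection{General Case}\label{sec:general}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $\omega\in S_1$ and $i\ge2$, consider the event
\[
\calB_{i,\omega}=\big\{\,\omega\notin S_i,\text{ and $S_i$ beats every other set $S_j$ with }\omega\notin S_j\,\big\}.
\]
These events have three properties.
\begin{enumerate}
\item[(a)] \emph{If $W=S_i$, then for some $\omega\in S_1$ the event $\calB_{i,\omega}$ occurs and $h(\omega)<h(A_i)$.}
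By Lemma~\ref{lem:beats}, $S_i$ beats all other sets. In particular it beats $S_1$, so $h(S_1\setminus S_i)<h(A_i)$ by~\eqref{eq:beats}. Take $\omega$ to be the first element drawn from $S_1\setminus S_i$.

\item[(b)] \emph{Both $\calB_{i,\omega}$ and $h(A_i)$ are determined by the clocks other than $h(\omega)$.}
By~\eqref{eq:beats}, comparing two sets that avoid $\omega$ does not involve $h(\omega)$. Also $\omega\notin A_i$, because $\omega\in S_1$.

\item[(c)] \emph{For each $\omega$, at most one of $\calB_{2,\omega},\dots,\calB_{k,\omega}$ occurs.}
Otherwise two sets would beat each other.
\end{enumerate}
Apply the union bound to (a). In the term for $\omega$, condition on all other clocks, and use (b) together with $\Pr(h(\omega)<t)=1-e^{-\mu(\omega)t}\le\mu(\omega)\,t$. This gives
\[
\Pr(W=S_i)\le\sum_{\omega\in S_1}\Pr\big(\calB_{i,\omega}\text{ and }h(\omega)<h(A_i)\big)
\le\sum_{\omega\in S_1}\mu(\omega)\,\E\big[\ONE\{\calB_{i,\omega}\}\,h(A_i)\big].
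\]
Multiply by $\mu(A_i)$ and sum over $i$. By (c),
\[
\E[\mu(W\setminus S_1)]=\sum_{i=2}^k\mu(A_i)\Pr(W=S_i)
\le\sum_{\omega\in S_1}\mu(\omega)\,\E\Big[\sum_{i=2}^k\ONE\{\calB_{i,\omega}\}\,Z_i\Big]
\le\mu(S_1)\,\E[Z].
\]
Since $\mu(W)\le\mu(S_1)+\mu(W\setminus S_1)$, Lemma~\ref{lem:max} yields $\E[\mu(W)]\le(1+H_{k-1})\,\mu(S_1)$. The second inequality of the theorem follows from $H_{k-1}\le1+\ln k$.
\end{proof}

\end{document}
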